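\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Kaplan--M\"ollers integral]{A short proof of the Kaplan--M\"ollers integral representation}
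\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and M\"ollers showed that an integral of Godement--Jacquet type, built from two theta functions on the double cover of $\GL_{2k}$, is meromorphic and represents the symmetric square $L$-function divided by the exterior square $L$-function. We give a short proof, over any global field of characteristic other than $2$. The unramified Shalika function is found from a case of equality in Bessel's inequality. Uniqueness at the remaining places then follows by a global argument, and the continuation comes from one truncated Eisenstein series.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a global field $F$ of characteristic other than $2$, with ad\`ele ring $\A$, and a cuspidal automorphic representation $\pi$ of $\GL_k(\A)$. The integral of Godement and Jacquet \cite{GJ} pairs a matrix coefficient $f$ of $\pi$ with a Schwartz--Bruhat function. Kaplan and M\"ollers \cite{KM} replaced this function by the product of the Shalika Fourier coefficients of two forms $\varphi,\varphi'$ in the exceptional representation $\Theta=\otimes'_v\theta_v$ of the double cover of $\GL_{2k}(\A)$ \cite{KP}. Their main result concerns the resulting integral $Z(f,\varphi,\varphi',s)$.

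\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
The integral $Z(f,\varphi,\varphi',s)$ converges in a right half-plane, is not identically zero for suitable data, and continues meromorphically to $\C$. For factorizable data it is an Euler product, whose part outside a sufficiently large finite set of places $S$ is
\[
\frac{L^S(2s,\Sym^2,\pi)}{L^S(2s+1,\wedge^2,\pi)}.
\]
\end{theorem}

The proof in \cite{KM} has three long parts, and we replace each of them.

The first is the unramified computation. In \cite{KM} the theories of Casselman and Hironaka are extended to the cover, and a Casselman--Shalika formula is proved for principal series and then specialized to $\theta_v$. Ginzburg \cite{Gi} computed the same function, for covers of any degree, by exchanging roots in a Jacquet integral and using a uniqueness theorem of Cai \cite{Cai}. The analogous problem for Speh representations is treated in \cite{Ze,LP}. We obtain the formula in the following form, without knowing uniqueness beforehand.

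\begin{theorem}[see Theorem~\ref{thm:unram}]
At almost every place, the restriction of the normalized unramified Shalika function of $\theta_v$ to $\GL_k$ is the zonal spherical function of $\theta_v$, cut off to integral matrices.
\end{theorem}

We average over the Iwahori subgroup, as in Casselman \cite{Cas}, to get a lower bound for each term in Bessel's inequality. These lower bounds already add up to $1$, so all of them are attained. The underlying picture is the Kirillov--Shalika model with its $L^2$ inner product, which Lapid and Mao \cite{LM} studied for Speh representations.

The second part is the factorization of the Shalika coefficient. In \cite{KM} it rests on Kaplan's computation of the twisted Jacquet modules of $\theta_v$ \cite{Ka} and on Archimedean uniqueness theorems. The nonvanishing and equivariance of the coefficient require, in addition, a constant term theorem and a global exchange of roots. Here all three properties follow from one statement.

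\begin{theorem}[see Theorems~\ref{thm:kirillov} and \ref{thm:unique}]
A form in $\Theta$ is determined by the restriction of its Shalika coefficient to $\GL_k(\A)$. Consequently each $\theta_v$ has, up to a scalar, exactly one nonzero functional transforming under the Shalika unipotent subgroup by the Shalika character.
\end{theorem}

The idea of deducing uniqueness at the bad places from the good ones goes back to the treatment of Whittaker functionals in \cite[\S~II.2]{KP}. We remove singular Fourier coefficients by a condition at one place, as in Howe's theory of rank \cite{Ho}, and we use the rank one operators familiar from Mackey's imprimitivity theorem.

The third part is the continuation. In \cite{KM} it combines the known continuation of the two $L$-functions with that of every local integral. The latter uses Bernstein's principle at the finite places and asymptotic expansions on a Weyl chamber at the infinite ones. We use none of these. The integral appears when a truncated Eisenstein series on $\GL_{2k}$ is integrated against $\varphi\varphi'$. This unfolding is taken from \cite[\S~6]{KM} (see also \cite{KY}), where the continuation of $Z$ is an input to the study of a period. We read the identity in the other direction, in the spirit of Zagier \cite{Za}, and it proves the continuation. It also gives a functional equation (Remark~\ref{rem:fe}).

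We quote the construction of $\Theta$ from \cite{KP}, two formulas of Macdonald which are also used in \cite{KM}, and standard facts on automorphic forms and on Eisenstein series for the linear group $\GL_{2k}$. No result of \cite{KM}, \cite{Ka} or \cite{Cai} is used. We do not reprove the further results of \cite{KM} on general local representations and on the co-period.

Notation and the facts quoted from \cite{KP} are collected in \S~\ref{sec:prelim}. The unramified computation occupies \S~\ref{sec:unram}, and the Fourier coefficients are studied in \S~\ref{sec:fourier}. Theorem~\ref{thm:intro} is proved in \S~\ref{sec:zeta}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}
Put $n=2k$ and $G=\GL_n$. Let $C$ be the center, $B=TN$ the upper triangular Borel subgroup, $\delta_B$ its modulus character, and $K=\prod_vK_v$ the standard maximal compact subgroup of $G(\A)$. Let $P=MU$ be the standard parabolic subgroup of type $(k,k)$, and write
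\[
u(x)=\begin{pmatrix}I_k&x\\&I_k\end{pmatrix},\qquad
H=\{\diag(h,I_k):h\in\GL_k\},\qquad
H^{\triangle}=\{c^{\triangle}=\diag(c,c):c\in\GL_k\}.
\]
We identify $H$ with $\GL_k\subset\Mat_k$. The subgroup of squares of an abelian group $X$ is denoted $X^2$. Compact groups have volume $1$, and at a finite place so do $\OO_v$ and $H(\OO_v)$. Fix a nontrivial character $\psi$ of $F\backslash\A$.

\subsection{The metaplectic cover}
Let $\wt G(\A)$ be either of the double covers of \cite[\S~0]{KP}. A tilde denotes a preimage in the cover. The groups $G(F)$, $N(\A)$, $T(\A)^2$ and almost all $K_v$ have standard, mutually compatible lifts, and we regard them as subgroups of $\wt G(\A)$. The unipotent radical of a standard parabolic subgroup is normalized by the preimage of that parabolic subgroup. Over $F_v$, the commutator of elements above $t,t'\in T$ is the product of Hilbert symbols
\begin{equation}\label{eq:comm}
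\prod_{i\ne j}(t_i,t'_j)_2.
\end{equation}
Call a finite place $v$ \emph{good} if its residue cardinality is odd and greater than $3$, $K_v$ lifts, and $\psi_v$ has conductor $\OO_v$.

\subsection{The exceptional representation}\label{subsec:theta}
The space $\Theta$ is generated by the residues of the Eisenstein series attached to the genuine functions on $N(\A)T(F)\backslash\wt G(\A)$ which transform on the left under $T(\A)^2$ by $\delta_B^{3/4}$. This character is real and trivial on $C(\A)^2$. Hence $\Theta$ is stable under complex conjugation, and each element above $C(\A)^2$ acts by a sign. By \cite[Theorem~II.2.1]{KP}, $\Theta$ is irreducible and square-integrable, and it is the restricted tensor product of the local exceptional representations $\theta_v$. In particular each $\theta_v$ is unitary.

We allow all smooth vectors, $K$-finite or not. The forms of a given \emph{level}, that is, fixed by a given compact open subgroup at the finite places, make up a Fr\'echet space. Continuity always refers to these spaces, and functionals are assumed continuous. The forms have uniform moderate growth: there is $d>0$, and for each level a continuous seminorm $p$, such that
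\begin{equation}\label{eq:growth}
|\varphi(g)|\le p(\varphi)\|g\|^d,\qquad \|g\|=\prod_v\max_{i,j}\bigl(|g_{ij}|_v,|(g^{-1})_{ij}|_v\bigr).
\end{equation}

We need a description of $\theta_v$ only at a good place. The following is contained in \cite[\S~I.2]{KP}, see Proposition~I.2.4 and Theorem~I.2.9 there. Drop $v$ from the notation, and let $\varpi$ be a uniformizer and $q$ the residue cardinality. The group $T_*=T^2T(\OO)$ lifts to $\wt G$. For an unramified character $\chi$ of $T_*$, let $\mathrm I(\chi)$ be the space of smooth genuine functions on $\wt G$ transforming on the left under $T_*N$ by $\delta_B^{1/2}\chi$. It has a unique $K$-fixed vector $\xi^{\circ}$ with $\xi^{\circ}(1)=1$, and $\theta$ is the subrepresentation of $\mathrm I(\delta_B^{-1/4})$ generated by $\xi^{\circ}$. For a simple root $\alpha$, with root subgroup $x_\alpha$ and reflection $s_\alpha\in K$, the intertwining operator
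\[
A_\alpha\xi(g)=\int_F\xi(s_\alpha x_\alpha(z)g)\,dz
\]
continues meromorphically in $\chi$ and is holomorphic at $\delta_B^{-1/4}$. It takes $\xi^{\circ}$ to the normalized $K$-fixed vector of the target multiplied by
\begin{equation}\label{eq:GK}
\frac{1-q^{-1}\chi(\alpha^\vee(\varpi^2))}{1-\chi(\alpha^\vee(\varpi^2))}.
\end{equation}

\subsection{Multiplication operators}
Let $S$ be a finite set of places and $F_S=\prod_{v\in S}F_v$. Write a Schwartz--Bruhat function on $\Mat_k(F_S)$ as $\phi(y)=\int\widehat\phi(x)\psi(\tr yx)\,dx$. On $\Theta$, or on $\theta_v$ if $S=\{v\}$, define
\[
\Pi(\phi)\xi=\int_{\Mat_k(F_S)}\widehat\phi(x)\,u(x)\xi\,dx.
\]
Then $\Pi(\phi_1\phi_2)=\Pi(\phi_1)\Pi(\phi_2)$ and $\Pi(\phi)^*=\Pi(\overline\phi)$. For $m$ above $\diag(a,b)\in M(F_S)$ we have $mu(x)m^{-1}=u(axb^{-1})$, so that
\begin{equation}\label{eq:conj}
m\Pi(\phi)m^{-1}=\Pi\bigl(y\mapsto\phi(b^{-1}ya)\bigr).
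\end{equation}
A functional $\lambda$ with $\lambda(u(x)\xi)=\psi(\tr x)\lambda(\xi)$ for all $x\in\Mat_k(F_S)$ will be called a \emph{$(U,\psi)$-functional}. No condition is imposed along $H^{\triangle}$. Such a functional satisfies
\begin{equation}\label{eq:mult}
\lambda(h\Pi(\phi)\xi)=\phi(h)\lambda(h\xi),\qquad h\in\wt H(F_S).
\end{equation}

\section{The unramified Shalika function}\label{sec:unram}
In this section we work at a good place, and omit it from the notation.

\subsection{Iwahori fixed vectors}
Let $\mathcal I=B(\OO)\mathcal I^-$ be the Iwahori subgroup, where $\mathcal I^-$ is its lower unipotent part. For $\mu\in\Z^n$ put $\varpi^\mu=\diag(\varpi^{\mu_1},\ldots,\varpi^{\mu_n})$. By \eqref{eq:comm}, an element above $\varpi^\mu$ commutes with $T(\OO)$ if and only if every $\mu_j$ has the parity of $\sum_i\mu_i$. Since $n$ is even, this means $\mu\in2\Z^n$. If $\eta\in\mathrm I(\chi)^{\mathcal I}$ and $w\in K$ is a permutation matrix, then moving $T(\OO)$ across $tw$ shows that
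\begin{equation}\label{eq:support}
\eta(tw)=0\qquad\text{for }t\in\wt T\setminus\wt T_*.
\end{equation}
In particular, for $\xi^\circ\in\theta$ and $t$ above $\varpi^\mu$,
\begin{equation}\label{eq:values}
\xi^{\circ}(t)=\begin{cases}\pm\delta_B^{1/4}(\varpi^\mu)&\mu\in2\Z^n,\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma reflects the known fact that $\theta$ matches the trivial representation under the metaplectic correspondence \cite{FK}. We prove it directly.

\begin{lemma}\label{lem:iwahori}
We have $\theta^{\mathcal I}=\C\xi^{\circ}$. If $t$ lies above $\varpi^\mu$ with $\mu_1\ge\dots\ge\mu_n$, then
\begin{equation}\label{eq:hecke}
\int_{B(\OO)}bt\xi^{\circ}\,db=\xi^{\circ}(t)\,\xi^{\circ}.
\end{equation}
\end{lemma}

\begin{proof}
The factor \eqref{eq:GK} vanishes at $\chi=\delta_B^{-1/4}$, so each $A_\alpha$ annihilates $\theta$. Suppose that $\eta\in\theta^{\mathcal I}$ vanishes at a permutation matrix $w$, and that $w^{-1}\alpha>0$. By \eqref{eq:support}, $\eta$ vanishes on $\wt Bw\mathcal I$. Now
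\[
s_\alpha x_\alpha(z)w\in
\begin{cases}
s_\alpha w\mathcal I&|z|\le1,\\
\wt Bx_{-\alpha}(z^{-1})w\subset\wt Bw\mathcal I&|z|>1.
\end{cases}
\]
Along the standard section through $\eta$, the integral defining $A_\alpha\eta(w)$ therefore reduces to $|z|\le1$. Thus $\eta(s_\alpha w)=A_\alpha\eta(w)=0$. By induction on the length of $w$, $\eta(1)=0$ forces $\eta=0$. This proves the first assertion.

We have $t^{-1}\mathcal I^-t\subset\mathcal I^-$. This also holds in the cover, since a pro-$p$ group with $p$ odd has only one lift. So $t\xi^\circ$ is fixed by $\mathcal I^-$, and the left side of \eqref{eq:hecke} is its average over $\mathcal I$. This is a multiple of $\xi^{\circ}$, and evaluation at $1$ gives the constant.
\end{proof}

Normalize the inner product of $\theta$ by $\|\xi^{\circ}\|=1$, and let $\omega(g)=\langle g\xi^{\circ},\xi^{\circ}\rangle$ be the zonal spherical function. Pairing \eqref{eq:hecke} with $\xi^{\circ}$ gives $\omega(t)=\xi^{\circ}(t)$ for $t$ as in the lemma. So $\omega$ is real, and is given by \eqref{eq:values} and the Cartan decomposition.

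\subsection{The formula}
Define
\[
W^{\circ}(h)=\omega(h)\,\one_{\Mat_k(\OO)}(h),\qquad h\in\wt H.
\]
The following evaluation is the one made in \cite[\S~5.1]{KM}. We will use it twice.

\begin{lemma}\label{lem:macdonald}
Let $f$ be the normalized spherical matrix coefficient of an irreducible unramified representation $\pi$ of $H$. As power series in $q^{-s}$,
\[
\int_Hf(h)W^{\circ}(h)^2|\det h|^{s-k/2}\,dh=\frac{L(2s,\Sym^2,\pi)}{L(2s+1,\wedge^2,\pi)}.
\]
In particular $\int_HW^{\circ}(h)^2\,dh=\prod_{i=1}^k(1-q^{-i})^{-1}$.
\end{lemma}

\begin{proof}
Let $x=(x_1,\ldots,x_k)$ be the Satake parameter of $\pi$, and $\delta$ the modulus character of $B\cap H$. For a partition $\mu$ with at most $k$ parts, let $P_\mu$ be the Hall--Littlewood polynomial. By \cite[V~(3.3) and III.5, Example~2]{M},
\[
\int_{H(\OO)\varpi^\mu H(\OO)}f(h)\,dh=\delta^{-1/2}(\varpi^\mu)P_\mu(x;q^{-1}),\qquad
\sum_{\mu\text{ even}}P_\mu(x;r)=\frac{\prod_{i<j}(1-rx_ix_j)}{\prod_{i\le j}(1-x_ix_j)},
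\]
where $\mu$ is even if all its parts are. The function $W^{\circ}(h)^2|\det h|^{-k/2}$ equals $\delta^{1/2}(\varpi^\mu)$ on the double coset of an even partition $\mu$, and vanishes elsewhere. The integral is therefore $\sum_{\mu\text{ even}}P_\mu(q^{-s}x;q^{-1})$, which is the stated quotient.

Take $\pi$ trivial and $s=k/2$. Then $q^{-s}x_i=q^{1/2-i}<1$, so the series converges, to
\[
\prod_{1\le i<j\le k}(1-q^{-i-j})\prod_{1\le i\le j\le k}(1-q^{1-i-j})^{-1}=\prod_{j=1}^k(1-q^{-j})^{-1}.\qedhere
\]
\end{proof}

Let $\Pi=\Pi(\one_{H(\OO)})$. It is an orthogonal projection, and by \eqref{eq:conj} it commutes with $P(\OO)$.

\begin{theorem}\label{thm:unram}
We have $\Pi\xi^{\circ}\ne0$, and $\Pi h\xi^{\circ}=W^{\circ}(h)\,\Pi\xi^{\circ}$ for all $h\in\wt H$. Consequently every $(U,\psi)$-functional $\lambda$ on $\theta$ satisfies
\[
\lambda(h\xi^{\circ})=W^{\circ}(h)\lambda(\xi^{\circ}).
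\]
\end{theorem}

\begin{proof}
Put $\zeta=\Pi\xi^{\circ}$ and $\phi=\one_{H(\OO)}$, so that $\|\zeta\|^2=\int\widehat\phi(x)\omega(u(x))\,dx$. The function $\widehat\phi$ is supported on $\varpi^{-1}\Mat_k(\OO)$. On $\Mat_k(\OO)$ it is constant, equal to the additive volume of $H(\OO)$. If $x\in\varpi^{-1}\Mat_k(\OO)$ is not integral, then $\varpi^{-1}$ is an elementary divisor of $u(x)$, and $\omega(u(x))=0$ by \eqref{eq:values}. Hence
\begin{equation}\label{eq:norm}
\|\zeta\|^2=\prod_{i=1}^k(1-q^{-i}).
\end{equation}

Next we show that for $h$ above an integral matrix,
\[
\langle\Pi h\xi^{\circ},\zeta\rangle=\langle h\xi^{\circ},\zeta\rangle=\omega(h)\|\zeta\|^2.
\]
The vector $\zeta$ is fixed by $P(\OO)$. So we may assume that $h$ lies above $\varpi^\mu$ with $\mu_1\ge\dots\ge\mu_k\ge0=\mu_{k+1}=\dots=\mu_n$, and then the identity is \eqref{eq:hecke} paired with $\zeta$. It follows that for every $h\in\wt H$,
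\begin{equation}\label{eq:pyth}
\|\Pi h\xi^{\circ}-W^{\circ}(h)\zeta\|^2=\|\Pi h\xi^{\circ}\|^2-W^{\circ}(h)^2\|\zeta\|^2.
\end{equation}

As $h$ runs over $H(\OO)\backslash H$, the projections $h^{-1}\Pi h=\Pi(\one_{H(\OO)h})$ are mutually orthogonal. Bessel's inequality gives $\int_H\|\Pi h\xi^{\circ}\|^2\,dh\le1$. On the other hand $\int_HW^{\circ}(h)^2\|\zeta\|^2\,dh=1$, by Lemma~\ref{lem:macdonald} and \eqref{eq:norm}. Therefore \eqref{eq:pyth} vanishes identically. The last assertion follows because $\lambda\circ\Pi=\lambda$, by \eqref{eq:mult}.
\end{proof}

\section{Fourier coefficients of the exceptional representation}\label{sec:fourier}
For $\varphi\in\Theta$ and $y\in\Mat_k(F)$ put
\[
\varphi_y(g)=\int_{\Mat_k(F)\backslash\Mat_k(\A)}\varphi(u(x)g)\psi^{-1}(\tr yx)\,dx.
\]
The Shalika coefficients are $W_\varphi=\varphi_{I_k}$ and $W'_\varphi=\varphi_{-I_k}$. Results on $W_\varphi$ apply to $W'_\varphi$ on replacing $\psi$ by $\psi^{-1}$, which does not change $W^\circ$. Put $\ell(\varphi)=W_\varphi(1)$. The definitions give
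\begin{align}
\varphi_y(\diag(a,b)g)&=\varphi_{b^{-1}ya}(g),&&a,b\in\GL_k(F),\label{eq:rational}\\
(\Pi(\phi)\varphi)_y(h)&=\phi(yh_S)\,\varphi_y(h),&&h\in\wt H(\A).\label{eq:cut}
\end{align}

\subsection{The Shalika coefficient}

\begin{theorem}\label{thm:kirillov}
If $\varphi\in\Theta$ and $W_\varphi$ vanishes on $\wt H(\A)$, then $\varphi=0$.
\end{theorem}

\begin{proof}
Choose a good place $v$ such that $K_v$ fixes $\varphi$, and put $\eta=\Pi(\one_{H(\OO_v)})\varphi$. By \eqref{eq:cut}, $\eta_y$ vanishes on $\wt H(\A)$ if $y$ is singular. If $y$ is invertible, $\eta_y(h)$ is a multiple of $\varphi_y(h)=W_\varphi(yh)=0$. So $\eta$ vanishes on $\wt Q(\A)$, where $Q=HU$.

\begin{claim}\label{claim:dense}
The set $G(F)C(\A)^2Q(\A)$ is dense in $G(\A)$.
\end{claim}

The claim gives $\eta=0$. But $\varphi=\xi_v^{\circ}\otimes\varphi^v$ for some vector $\varphi^v$ away from $v$, and $\eta=\Pi\xi_v^{\circ}\otimes\varphi^v$. Since $\Pi\xi_v^{\circ}\ne0$, we get $\varphi=0$.
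\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dense}]
The last $k$ rows identify $Q\backslash G$ with the variety $Y$ of $k\times n$ matrices of rank $k$. After taking inverses, we must show that $\A^{*2}Y(F)$ is dense in $Y(\A)=Q(\A)\backslash G(\A)$. Fix a place $v$, write $\A=F_v\times\A^v$, and let $\Omega_v\subset Y(F_v)$ and $\Omega^v\subset Y(\A^v)$ be nonempty open sets.

Since $G=Q\,\SL_n$, strong approximation for $\SL_n$ provides $y\in Y(F)\cap\Omega^v$. Choose $y'\in Y(F)\cap\Omega_v$ such that the rows of $y$ and $y'$ form a basis of $F^n$. Define $X\in\Mat_n(F)$ by $yX=y'$ and $y'X=0$, so that $X^2=0$. By strong approximation for the additive group, there is a sequence of $a\in F^*$ tending to $0$ in $\A^v$. Then $|a|_v\to\infty$, because $F$ is discrete in $\A$. The rational points $y_a=y(I_n+a^2X)=y+a^2y'$ tend to $y$ in $Y(\A^v)$, while $a^{-2}y_a$ tends to $y'$ in $Y(F_v)$. So eventually $y_a$, multiplied by $a^{-2}$ at the place $v$ alone, lies in $\Omega_v\times\Omega^v$.
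\end{proof}

Let $S$ be a finite set of places outside which all places are good. Let $\Theta_S$ be the space of forms fixed by $K_v$ for all $v\notin S$. It is the tensor product of the $\theta_v$, $v\in S$, completed at the Archimedean places. Applying Theorem~\ref{thm:unram} at one place after another, we obtain
\begin{equation}\label{eq:outside}
W_\varphi(h)=W_\varphi(h_S)\prod_{v\notin S}W_v^{\circ}(h_v),\qquad\varphi\in\Theta_S,\ h\in\wt H(\A).
\end{equation}
By Theorem~\ref{thm:kirillov}, a form $\varphi\in\Theta_S$ is therefore zero as soon as $\ell(h\varphi)=0$ for all $h\in\wt H(F_S)$. In particular $\ell$ is nonzero on $\Theta_S$.

\begin{theorem}\label{thm:unique}
Every $(U,\psi)$-functional $\lambda$ on $\Theta_S$ is a multiple of $\ell$.
\end{theorem}

\begin{proof}
Let $\beta\in C_c^\infty(\wt H(F_S))$ be genuine and nonzero. For $h\in\wt H(F_S)$, the function $\phi_h(g)=\beta(g)\beta(gh)$ descends to $H(F_S)$ and extends by zero to a Schwartz--Bruhat function on $\Mat_k(F_S)$. It is zero for $h$ outside a compact set. For $\varphi\in\Theta_S$ define two elements of $\Theta_S$ by
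\[
\beta*\varphi=\int_{\wt H(F_S)}\beta(h)\,h\varphi\,dh,\qquad
\varphi^\beta=\int_{\wt H(F_S)}\Pi(\phi_h)\,h\varphi\,dh.
\]
By \eqref{eq:mult}, for $g\in\wt H(F_S)$,
\[
\lambda(g\varphi^\beta)=\int\beta(g)\beta(gh)\lambda(gh\varphi)\,dh=\beta(g)\,\lambda(\beta*\varphi).
\]
The same holds for $\ell$. So $\ell(\beta*\varphi)=0$ implies $\varphi^\beta=0$, which implies $\lambda(\beta*\varphi)=0$. Hence
\[
\lambda(\beta*\varphi_1)\,\ell(\beta*\varphi_2)=\lambda(\beta*\varphi_2)\,\ell(\beta*\varphi_1),\qquad\varphi_1,\varphi_2\in\Theta_S.
\]
Letting $\beta$ run through an approximate identity, we get $\lambda(\varphi_1)\ell(\varphi_2)=\lambda(\varphi_2)\ell(\varphi_1)$.
\end{proof}

\begin{corollary}\label{cor:factor}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item There are $(U,\psi)$-functionals $\ell_v$ on the $\theta_v$, with $\ell_v(\xi_v^{\circ})=1$ at the good places, such that $W_\varphi(g)=\prod_v\ell_v(g_v\xi_v)$ whenever $\varphi=\otimes_v\xi_v$. Every $(U,\psi)$-functional on $\theta_v$ is a multiple of $\ell_v$.
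\item There is a unitary character $\gamma$ of $\wt H^{\triangle}(\A)$ such that, for all $\varphi\in\Theta$ and $c\in\wt H^{\triangle}(\A)$,
\[
W_\varphi(cg)=\gamma(c)W_\varphi(g),\qquad W'_\varphi(cg)=\gamma(c)^{-1}W'_\varphi(g).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a pure tensor $\varphi^{\circ}$, with component $\xi_v^\circ$ at each good place, such that $\ell(\varphi^{\circ})=1$. Let $\ell_v(\xi)$ be the value of $\ell$ on the tensor obtained from $\varphi^{\circ}$ by putting $\xi$ at $v$. By Theorem~\ref{thm:unique}, $\ell=\otimes_{v\in S}\ell_v$ on $\Theta_S$, for every $S$ as above. The same theorem applies when $\ell_v$ is replaced by another $(U,\psi)$-functional on $\theta_v$. This proves (1).

The group $H^{\triangle}$ fixes the character $u(x)\mapsto\psi(\tr x)$. Hence $\varphi\mapsto\ell(c\varphi)$ is a multiple of $\ell$ on each $\Theta_S$, and the constant is $\gamma(c)=W_{\varphi^\circ}(c)$. Now $|\gamma|$ is a positive character of $\GL_k(\A)$, so it factors through the determinant. It is trivial on squares of scalars, and hence trivial. Finally $W'_\varphi=\overline{W_{\overline\varphi}}$, and $\overline\varphi\in\Theta$.
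\end{proof}

\begin{remark}
By uniqueness, $\ell_v$ is the metaplectic Shalika functional of \cite{KM}, up to a scalar. The character $\gamma$ is identified there with a Weil factor. Its value plays no role for us.
\end{remark}

\subsection{The singular coefficients}
For $0<j<k$ put
\[
y_j=\diag(0,I_j)\in\Mat_k(F),\qquad R_j=\left\{\begin{pmatrix}I_{k-j}&*\\&I_j\end{pmatrix}\right\}\subset H.
\]

\begin{proposition}\label{prop:singular}
Let $\varphi\in\Theta$.
\begin{enumerate}[leftmargin=*]
\item For $0<j<k$, the coefficient $\varphi_{y_j}$ is left invariant under $R_j(\A)$.
\item Let $v$ be a good place such that $K_v$ fixes $\varphi$, and let $t=\diag(\varpi_v^2I_k,I_k)\in T(F_v)^2$. The constant term satisfies $\varphi_0(tg)=\delta_B^{1/4}(t)\varphi_0(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since we may translate $\varphi$, it suffices to prove $\varphi_{y_j}(r)=\varphi_{y_j}(1)$ for $r\in R_j(\A)$. The left side is $R_j(F)$-invariant by \eqref{eq:rational}. By strong approximation we may assume $r\in R_j(F_v)$, for a finite place $v$. Put $\eta=r\varphi-\varphi$ and $\Omega=y_j+\varpi_v^l\Mat_k(\OO_v)$. We will show that for large $l$,
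\begin{equation}\label{eq:germ}
W_\eta(h)=0\qquad\text{for all $h\in\wt H(\A)$ with $h_v$ above $\Omega$.}
\end{equation}
Then $\Pi(\one_\Omega)\eta=0$ by Theorem~\ref{thm:kirillov}, and \eqref{eq:cut} gives $\eta_{y_j}(1)=0$, as required.

For $c\in H(F_v)$ we have $ch=c^{\triangle}h\diag(I_k,c^{-1})$ in $G(\A)$. By Corollary~\ref{cor:factor}, the function $|W_\eta|$ on $H(\A)$ is therefore invariant on both sides under an open subgroup of $H(F_v)$. Row and column operations congruent to the identity modulo $\varpi_v^l$ bring $h_v$ to the form $\diag(a,I_j)$ with $a\equiv0\pmod{\varpi_v^l}$, so we may assume that it has this form. Then $hr=r'h$, where $r'\in R_j(F_v)$ is obtained by multiplying the corner block of $r$ by $a$. Thus $r'\to1$ as $l\to\infty$, uniformly in $h$. The identity $hr=r'^{\triangle}h\diag(I_k,r'^{-1})$ holds in the cover, because all the unipotent elements involved lie in the unipotent radical of a standard parabolic subgroup containing $h_v$. Hence for large $l$,
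\[
W_\varphi(hr)=\gamma(r'^{\triangle})\,W_\varphi\bigl(h\diag(I_k,r'^{-1})\bigr)=W_\varphi(h),
\]
which is \eqref{eq:germ}.

(2) By the Iwasawa decomposition we may assume $g_v\in\wt M(F_v)$. The element $t$ is central in $\wt M(F_v)$, since it lies above the square of a central element. So \eqref{eq:hecke} becomes $\int_{U(\OO_v)}ut\varphi\,du=\delta_B^{1/4}(t)\varphi$. Take constant terms and evaluate at $g$.
\end{proof}

\section{The Godement--Jacquet type integral}\label{sec:zeta}

\subsection{The main theorem}
The group $C'=C(F)C(\A)^2$ is closed and cocompact in $C(\A)$. For $X=G$, $M$ or $H^{\triangle}$, write $[X]=C'X(F)\backslash X(\A)$. Let $\pi$ be an irreducible cuspidal automorphic representation of $\GL_k(\A)$. A matrix coefficient of $\pi$ has the form
\[
f(h)=\int_{[H^{\triangle}]}\sigma(ch)\,dc,\qquad h\in H(\A),
\]
where $\sigma(\diag(a,b))=\sigma_1(a)\sigma_2(b)$ for smooth cusp forms $\sigma_1\in\pi$ and $\sigma_2\in\pi^\vee$. For $\varphi,\varphi'\in\Theta$ the product $W_\varphi W'_{\varphi'}$ descends to $G(\A)$, and the integral of Kaplan and M\"ollers is
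\[
Z(f,\varphi,\varphi',s)=\int_{H(\A)}f(h)\,W_\varphi(h)W'_{\varphi'}(h)\,|\det h|^{s-k/2}\,dh.
\]
For factorizable data write $f=\prod_vf_v$, $W_\varphi=\prod_vW_v$ and $W'_{\varphi'}=\prod_vW'_v$ (Corollary~\ref{cor:factor}), with almost all factors equal to $1$ at the identity. Let $Z(f_v,W_v,W'_v,s)$ be the corresponding integral over $H(F_v)$. The following is the main theorem of \cite{KM}, in the full form stated in \cite[\S~5.2]{KM}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The integral $Z(f,\varphi,\varphi',s)$ converges absolutely for $\Re s\gg0$.
\item For factorizable data it equals $\prod_vZ(f_v,W_v,W'_v,s)$ there, and for every sufficiently large finite set of places $S$,
\[
Z(f,\varphi,\varphi',s)=\frac{L^S(2s,\Sym^2,\pi)}{L^S(2s+1,\wedge^2,\pi)}\prod_{v\in S}Z(f_v,W_v,W'_v,s).
\]
\item There are data for which it is not the zero function of $s$.
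\item For all data it continues meromorphically to $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Twisting $\pi$ by a power of $|\det|$ only shifts $s$. So we assume that $\pi$ is unitary, and then $\sigma$ and $f$ are bounded.

(1) We have $W_\varphi(hu(x))=\psi(\tr hx)W_\varphi(h)$ for $h\in\wt H(\A)$. Taking $x$ at the finite places, we see that $W_\varphi(h)=0$ unless the finite part $h_{\mathrm{fin}}$ lies in a compact set $\Omega\subset\Mat_k(\A_{\mathrm{fin}})$, which depends only on the level. Differentiating in $x$ at the infinite places, we see that multiplying $W_\varphi(h)$ by a polynomial in $h_\infty$ amounts to applying a differential operator to $\varphi$. For $h_{\mathrm{fin}}\in\Omega$, Cramer's rule bounds $\|h\|\,|\det h|$ by a polynomial in the Euclidean norm $|h_\infty|$. So \eqref{eq:growth} gives, for every $l$, a continuous seminorm $p_l$ with
\begin{equation}\label{eq:bound}
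|W_\varphi(h)|\le p_l(\varphi)\,|\det h|^{-d}\,\one_\Omega(h_{\mathrm{fin}})\,(1+|h_\infty|)^{-l}.
\end{equation}
The function $\one_\Omega(h_{\mathrm{fin}})(1+|h_\infty|)^{-l}|\det h|^r$ is integrable on $H(\A)$ when $r>k$ and $l$ is large, its local integral being $\prod_{i=0}^{k-1}(1-q_v^{i-r})^{-1}$ at almost all $v$. This proves (1), with bounds that are continuous in $\varphi$ and $\varphi'$.

(2) This follows from (1), Corollary~\ref{cor:factor}, Theorem~\ref{thm:unram} and Lemma~\ref{lem:macdonald}.

(3) Take factorizable $f$ and $\varphi^\circ$ with $f(1)=W_{\varphi^\circ}(1)=1$, and a large $S$. Choose a factorizable $\phi\in C_c^\infty(H(F_S))$ with $\phi(1)=1$, such that $\Re f>0$ on its support. Put $\varphi=\Pi(\phi)\varphi^\circ$ and $\varphi'=\overline\varphi$. The factor at $S$ is
\[
\int_{H(F_S)}f(h)\,|\phi(h)W_{\varphi^\circ}(h)|^2\,|\det h|^{s-k/2}\,dh,
\]
which has positive real part for real $s$. The Euler product outside $S$ is nonzero for $s\gg0$.

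(4) Define $\nu(u\diag(a,b)\kappa)=|\det a/\det b|$ for $u\in U(\A)$ and $\kappa\in K$. The modulus character of $P(\A)$ is $\nu^k$. For $0\le j\le k$ put
\[
\Phi_j(g)=\sum_{y\in\Mat_k(F),\ \rank y=j}\varphi_y(g)\varphi'_{-y}(g).
\]
This is a function on $C'U(\A)M(F)\backslash G(\A)$. By \eqref{eq:rational}, $\Phi_k(g)=\sum_{y\in H(F)}(W_\varphi W'_{\varphi'})(yg)$. The product $W_\varphi W'_{\varphi'}$ is left invariant under $H^{\triangle}(\A)$ by Corollary~\ref{cor:factor}, and $H\cong H^{\triangle}\backslash M$. So unfolding the sum gives
\begin{equation}\label{eq:fold}
Z(f,\varphi,\varphi',s)=\int_{[M]}\sigma(m)\Phi_k(m)\nu(m)^{s-k/2}\,dm,\qquad\Re s\gg0.
\end{equation}
Since $[H^{\triangle}]$ has finite volume, \eqref{eq:bound} shows that the right side converges absolutely with any bounded function in place of $\sigma$.

Let $\mathcal A(\pi)$ be the space of functions $\rho$ on $U(\A)M(F)\backslash G(\A)$ such that $\kappa\mapsto\rho(\,\cdot\,\kappa)$ is a smooth map from $K$ to the smooth cusp forms on $M(\A)$ belonging to $\pi\otimes\pi^\vee$. For $\rho\in\mathcal A(\pi)$ consider
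\begin{equation}\label{eq:Ij}
J_j(\rho,s)=\int_K\int_{[M]}\rho(m\kappa)\Phi_j(m\kappa)\nu(m)^{s-k/2}\,dm\,d\kappa.
\end{equation}
For $j=k$ this converges absolutely when $\Re s\gg0$, because $\rho$ is bounded. The next result is proved in \S~\ref{subsec:cont}.

\begin{proposition}\label{prop:cont}
For each $\rho\in\mathcal A(\pi)$ and each level, $J_k(\rho,s)$ continues to a meromorphic family on $\C$ of continuous bilinear forms in $(\varphi,\varphi')$.
\end{proposition}

It remains to remove the integration over $K$. Fix a level for $\varphi$ and $\varphi'$ which is normalized by $\wt K$, and let $\mathcal V$ be the completed projective tensor square of the space of forms of this level. The group $K$ acts smoothly on $\mathcal V$, through a compact Lie quotient. By continuity we may replace $\varphi\otimes\varphi'$ by any $\Psi\in\mathcal V$ in $\Phi_k$, in \eqref{eq:fold} and in the proposition. We write $\Phi_k^\Psi$ and $J_k^\Psi$ accordingly.

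By the theorem of Dixmier and Malliavin \cite{DM}, $\varphi\otimes\varphi'$ is a finite sum of vectors $\int_Ke(\kappa)\,\kappa\Psi\,d\kappa$, with $e\in C^\infty(K)$ and $\Psi\in\mathcal V$. (For $K$-finite forms neither this theorem nor the completion is needed: take $\Psi=\varphi\otimes\varphi'$ and a suitable linear combination $e$ of irreducible characters.) Given such $e$ and $\Psi$, regard $\sigma$ as a function on $U(\A)\backslash P(\A)$ and put
\[
\rho(um\kappa)=\int_{K\cap P(\A)}e(p\kappa)\,\sigma(mp^{-1})\,dp.
\]
This does not depend on the decomposition $um\kappa$, and $\rho\in\mathcal A(\pi)$. The substitutions $m\mapsto mp$ and $\kappa\mapsto p^{-1}\kappa$ give
\[
J_k^\Psi(\rho,s)=\int_{[M]}\sigma(m)\Bigl(\int_Ke(\kappa)\Phi_k^\Psi(m\kappa)\,d\kappa\Bigr)\nu(m)^{s-k/2}\,dm.
\]
The right side is \eqref{eq:fold} for the vector $\int_Ke(\kappa)\,\kappa\Psi\,d\kappa$. So $Z(f,\varphi,\varphi',s)$ is a finite sum of functions $J_k^\Psi(\rho,s)$, and these are meromorphic.
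\end{proof}

\subsection{The truncated Eisenstein series}\label{subsec:cont}
We use the following standard facts. For $\rho\in\mathcal A(\pi)$, the series
\[
E(g;\rho,s)=\sum_{g_0\in P(F)\backslash G(F)}(\rho\,\nu^{k/2+s})(g_0g)
\]
converges absolutely for $\Re s\gg0$. It continues to a meromorphic function on $\C$, with values in the functions of uniform moderate growth. Its constant term along $U$ is
\[
E^U=\rho\,\nu^{k/2+s}+(\mathcal M(s)\rho)\,\nu^{k/2-s},
\]
where $s\mapsto\mathcal M(s)\rho\in\mathcal A(\pi^\vee)$ is meromorphic. Its constant terms along the other proper standard parabolic subgroups vanish. See \cite[II.1.7 and IV.1]{MW}, and \cite{La} if $\rho$ is not $K$-finite. For a fixed large $\tau$, Arthur's truncation of $E$ is thus
\[
\Lambda^\tau E(g;\rho,s)=E(g;\rho,s)-\sum_{g_0\in P(F)\backslash G(F)}(E^U\one_{\nu>\tau})(g_0g).
\]
Truncation maps functions of uniform moderate growth continuously to rapidly decreasing functions (\cite[Lemma~1.4]{Ar}, \cite[I.2.13 and I.2.16]{MW}). Hence
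\[
\mathcal P(\rho,s)=\int_{[G]}\Lambda^\tau E(g;\rho,s)\,\varphi(g)\varphi'(g)\,dg
\]
is a meromorphic family of continuous bilinear forms in $(\varphi,\varphi')$.

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Let $J_j^{\le}$ and $J_j^{>}$ be the parts of \eqref{eq:Ij} where $\nu(m)\le\tau$ and where $\nu(m)>\tau$. We use the same notation for $\pi^\vee$. By Parseval's identity, the constant term of $\varphi\varphi'$ along $U$ is $\sum_j\Phi_j$. By the Cauchy--Schwarz inequality, both $\sum_y|\varphi_y\varphi'_{-y}|(g)$ and the constant term of $|\varphi\varphi'|$ at $g$ are at most
\[
\sup_{u\in U(\A)}|\varphi(ug)|\ \sup_{u\in U(\A)}|\varphi'(ug)|.
\]
This majorant has moderate growth, and $\rho$ decreases rapidly on $M(F)\backslash M(\A)$ modulo the center of $M(\A)$. So $J_j^{\le}$ converges absolutely for $\Re s\gg0$, and $J_j^{>}$ for $\Re s\ll0$, even with the majorant in place of $\Phi_j$. These half-planes do not depend on $\rho$. This justifies the unfoldings below.

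For $\Re s\gg0$, $\Lambda^\tau E$ is the sum over $P(F)\backslash G(F)$ of the translates of
\[
\rho\,\nu^{k/2+s}\one_{\nu\le\tau}-(\mathcal M(s)\rho)\,\nu^{k/2-s}\one_{\nu>\tau}.
\]
Unfolding, with the measure on $[G]$ given by the Iwasawa decomposition, we obtain
\begin{equation}\label{eq:unfold}
\mathcal P(\rho,s)=\sum_{j=0}^k\bigl(J_j^{\le}(\rho,s)-J_j^{>}(\mathcal M(s)\rho,-s)\bigr).
\end{equation}

Let $0<j<k$. The matrices of rank $j$ form one $M(F)$-orbit, and $R_j$ is normal in the stabilizer of $y_j$. Unfold the sum defining $\Phi_j$, and integrate first over $R_j(F)\backslash R_j(\A)$. By Proposition~\ref{prop:singular}(1) this integration affects only $\rho$, which is cuspidal. So $J_j^{\le}=J_j^{>}=0$.

Let $j=0$. Choose a good place $v$ such that $K_v$ fixes all forms of the given level, and take $t$ as in Proposition~\ref{prop:singular}(2). Then $\nu(t)=q_v^{-2k}$ and $\Phi_0(tg)=\nu(t)^{k/2}\Phi_0(g)$. Translation by $t$ thus multiplies the integrand of \eqref{eq:Ij} by $X=\omega_\pi(\varpi_v^2)q_v^{-2ks}$, where $\omega_\pi$ is the central character. Let $D(\rho,s)$ be the part of \eqref{eq:Ij} where $q_v^{-2k}\tau<\nu(m)\le\tau$. It is entire. Summing geometric series, we find
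\[
J_0^{\le}(\rho,s)=\frac{D(\rho,s)}{1-X},\qquad J_0^{>}(\rho,s)=-\frac{D(\rho,s)}{1-X}.
\]
So both are meromorphic, and their continuations add up to zero.

Let $j=k$. Then $J_k=J_k^{\le}+J_k^{>}$ converges absolutely for $\Re s\gg0$. On the set $\nu>\tau$, decreasing $\Re s$ only improves the convergence. So $J_k^{>}$ is entire.

Put $J^{>}=J_0^{>}+J_k^{>}$. Then \eqref{eq:unfold} becomes
\begin{equation}\label{eq:final}
J_k(\rho,s)=\mathcal P(\rho,s)+J^{>}(\rho,s)+J^{>}(\mathcal M(s)\rho,-s).
\end{equation}
By \eqref{eq:growth} and \eqref{eq:bound}, the entire functions $D$ and $J_k^{>}$ are continuous trilinear forms in $(\rho,\varphi,\varphi')$, locally uniformly in $s$. Hence each term on the right of \eqref{eq:final} is a meromorphic family of continuous bilinear forms in $(\varphi,\varphi')$.
\end{proof}

\begin{remark}\label{rem:fe}
One has $E(g;\rho,s)=E(g;\mathcal M(s)\rho,-s)$ and $\mathcal M(-s)\mathcal M(s)=1$ \cite[IV.1.10]{MW}. So the right side of \eqref{eq:final} does not change when $(\rho,s)$ is replaced by $(\mathcal M(s)\rho,-s)$. The average of the zeta integral over $K$ therefore satisfies the functional equation
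\[
J_k(\rho,s)=J_k(\mathcal M(s)\rho,-s).
\]
\end{remark}

\end{document}
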